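\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\names}{\mathbb{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\nl}[1]{{|}#1}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\lk}{\mathsf{lk}}
\newcommand{\fs}{\mathsf{fs}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{Inclusion of Nominal B\"uchi Automata with Name Allocation:
Optimal Space Bounds and Finitely Supported Words}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Inclusion of Nominal B\"uchi Automata with Name Allocation}
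\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{Data languages, nominal automata, B\"uchi automata, language inclusion}

\begin{document}
\maketitle

\begin{abstract}
B\"uchi RNNAs are nondeterministic automata for infinite words over an infinite
alphabet. Urbat, Hausmann, Milius and Schr\"oder proved that their inclusion
problem is decidable in space exponential in the \emph{degrees}, i.e.\ the
numbers of registers, of the two automata. They asked whether inclusion stays
decidable over words that contain only finitely many distinct names. We
determine the right dependence on the degrees, and we answer their question for
every degree. If $M$ is the larger and $\mu$ the smaller of the two degrees,
inclusion is decidable in nondeterministic space $(M+1)^\mu$ times a polynomial,
hence in polynomial space whenever either degree is bounded. The exponent $\mu$
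cannot be lowered to $(1-\eps)\mu$. Over words with finitely many names,
inclusion is undecidable when the right-hand automaton has degree two, even in
the special case of universality. It is decidable when the right-hand automaton
has degree at most one, whatever the degree of the left-hand automaton.
\end{abstract}

\section{Introduction}\label{sec:intro}

The behaviour of a nonterminating system that handles identifiers, nonces or
other resources can be described by an infinite word over an infinite alphabet of
\emph{names}. Checking such a system against a specification amounts to language
inclusion, which is undecidable for most nondeterministic automata over these
words. An exception are the \emph{B\"uchi regular nondeterministic nominal
automata} (\emph{B\"uchi RNNAs}) of Urbat, Hausmann, Milius and
Schr\"oder~\cite{UHMS21}. These read \emph{bar strings}, in which names can be
bound. Each automaton defines a \emph{bar language}, consisting of bar strings up
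to renaming of bound names, and a \emph{data language}, obtained by erasing the
binders.

The main result of~\cite{UHMS21} (Theorems~6.2 and~6.7) is that inclusion of $A$
in $B$ is decidable under both semantics. The space used is polynomial in the
numbers of orbits and in $2^{m_B}(m_A+1)!$, where $m_A$ and $m_B$ are the
\emph{degrees} of the automata, that is, their numbers of registers. Two questions
remain. The first is whether this dependence on the degrees is necessary. The
second is posed as an open problem in~\cite[Rem.~6.8]{UHMS21}. The decision
procedure relies on words with infinitely many distinct names, whereas the nominal
set of infinite words consists of the \emph{finitely supported} ones, which use
only finitely many. Is inclusion decidable over these words? We answer both
questions.

Put $M=\max(m_A,m_B)$ and $\mu=\min(m_A,m_B)$. We show that, up to a polynomial
factor, nondeterministic space $(M+1)^\mu$ suffices for data languages and
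$(m_B+1)^\mu$ for bar languages (Theorem~\ref{thm:upper}). So only the smaller
degree occurs in the exponent. We then prove that this exponent is optimal up to a
factor $1+o(1)$, without any complexity-theoretic assumption
(Theorem~\ref{thm:lower}). The bounds also separate the two semantics: with $m_B$
as the only parameter, bar language inclusion is in parametrized polynomial space
and data language inclusion is not.

Over finitely supported words the picture is different. Here inclusion is
undecidable already for $m_A=0$ and $m_B=2$ (Theorem~\ref{thm:undec}). The reason
is that in such a word all but finitely many positions carry a name that will
occur again. A B\"uchi RNNA cannot test directly that a name is absent from a part
of the input, but it can now do so by waiting for the name to return. We show that
degree two is the exact threshold: for $m_B\le 1$ and arbitrary $m_A$ the problem
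is decidable (Theorem~\ref{thm:dec}). This is the hardest of our results. A
counterexample may need many names, and the ranks that certify its rejection grow
with their number. We therefore treat ranks as ordered data, and search for a
cycle that consumes exactly the ranked names it produces.

\subparagraph*{Related Work}
RNNAs over finite words are due to Schr\"oder, Kozen, Milius and
Wi{\ss}mann~\cite{SKMW17}, as is their interpretation as register automata that
may lose names. Their bound for data languages of finite words has the parameter
$m_B\log(m_A+m_B+1)$, which is of the same order as our $\mu\log(M+1)$ when
$1\le m_B\le m_A$. Later work treats trees~\cite{PS24},
alternation~\cite{FHMSU}, learning~\cite{FMRU25} and deallocation~\cite{PMS26}. We
know of no earlier lower bound for RNNAs in terms of the degrees, and of no earlier
progress on the finitely supported problem. The closest hardness result we know is
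the EXPSPACE-completeness of containment for regular queries with memory that use
only positive comparisons~\cite{KRV18}. Our lower bound refines the familiar method
of storing the addresses of a corridor tiling in registers.

Representing counters by pairs of equal data values goes back to work on logics
for data words~\cite{BDMSS11,DL09}. That a space bound makes an unreliable counter
machine eventually reliable is an idea of Mayr~\cite{Mayr03}. Rankings as
certificates of rejection are taken from Kupferman and Vardi~\cite{KV01}. Linear
equations over ordered data were studied, for single data values, by Hofman and
Lasota~\cite{HL18}, and linear programs over tuples of unordered data by Ghosh,
Hofman and Lasota~\cite{GHL23}, who also reduce to a program with one parameter.
We need tuples of ordered data. We prove the required tool in the appendix, from a
fixed point theorem of Pestov~\cite{Pestov98} and a variant of a result of
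G\"unt\"urk\"un and Snowden~\cite{GS18}.

\section{Preliminaries: B\"uchi RNNAs}\label{sec:prelim}

Fix a countably infinite set $\names$ of names; for nominal sets
see~\cite{Pitts13}. A \emph{bar string} is a word over
$\names\cup\{\nl a: a\in\names\}$, where $\nl a$ binds $a$ to the right. A
\emph{data word} is a bar string without bars, and $\ub(w)$ is the data word
obtained by deleting the bars of $w$. Positions are numbered from~$1$. On finite
bar strings, \emph{$\alpha$-equivalence} is generated by
$x\,\nl a\,v=_\alpha x\,\nl b\,((a\,b)\cdot v)$, where $b$ does not occur in $v$.
Infinite bar strings are $\alpha$-equivalent if their prefixes of each length are.
We write $\names^\omega_\fs$ for the set of infinite data words with finitely many
distinct names.

A \emph{B\"uchi RNNA} $A$ has an orbit-finite nominal set of states, an initial
state, an equivariant set of final states, and an equivariant transition relation.
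The latter is closed under renaming of bound names and finitely branching up to
such renaming~\cite[Sec.~4]{UHMS21}. The \emph{degree} $m_A$ is the largest size of
the support of a state. The \emph{bar language} $L_{\alpha,\omega}(A)$ consists of
the classes $[w]_\alpha$ such that $w$ has a run visiting final states infinitely
often. The \emph{data language} is
$D_\omega(A)=\{\ub(w):[w]_\alpha\in L_{\alpha,\omega}(A)\}$. We use the following
finite presentation.

\begin{definition}\label{def:rules}
A \emph{presentation by rules} has finitely many \emph{locations} $i$, some of
them final, each with a set $X_i=\{1,\dots,m_i\}$ of \emph{registers}. The states
are the pairs $(i,r)$ with $r\colon X_i\to\names$ injective, and one state is
initial. A \emph{rule} is a tuple $(i,x,h,j)$ where $x\in X_i\cup\{*\}$ and
$h\colon X_j\to X_i\cup\{x\}$ is injective.
\begin{itemize}
\item If $x\neq *$, the rule is \emph{free} and \emph{reads} register $x$. It
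  yields the transitions $(i,r)\xrightarrow{r(x)}(j,r\circ h)$.
\item If $x=*$, the rule is \emph{bound}. It yields the transitions
  $(i,r)\xrightarrow{\nl a}(j,r[*\mapsto a]\circ h)$ for all names $a$ not held by
  a register in the image of $h$.
\end{itemize}
A \emph{path} is an infinite sequence of consecutive rules starting in the initial
location. It is \emph{accepting} if it visits final locations infinitely often.
\end{definition}

Every B\"uchi RNNA is equivalent to one whose states have this form, with one
location per orbit and the same degree~\cite[Rem.~5.1, Prop.~5.2]{UHMS21}. Its
transitions are then given by rules, by equivariance, closure under renaming, and
the support conditions of~\cite[Lem.~4.6]{UHMS21}. We take presentations by rules
as input, with registers listed explicitly, and write $n$ for the input size. The
algorithms of Section~\ref{sec:upper} only need to test whether a given rule is
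present. They therefore also apply when orbits are given by permutation groups as
in~\cite[Rem.~6.1]{UHMS21}.

\section{Links and Lossy Runs}\label{sec:links}

Both semantics can be described in terms of which occurrences of names follow each
other.

\begin{definition}
Let $w$ be a bar string. Each position $p$ with an unbarred letter $a$ is the
\emph{target} of one \emph{link} $(s,p)$. Its \emph{source} $s$ is the last
position before $p$ that carries $a$ or $\nl a$, or the name $a$ itself if there is
no such position. We write $\lk(w)$ for the set of links.

The set $\lk(\rho)$ of links of a path $\rho$ is defined by labelling registers.
Initially each register is labelled with the name it holds. Let $(i,x,h,j)$ be the
$p$-th rule. If it is free, it creates the link $(s,p)$, where $s$ is the label
of~$x$. In either case $x$ then gets the label $p$, after which each $y\in X_j$
takes over the label of $h(y)$.
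\end{definition}

\begin{definition}
A \emph{lossy run} on a data word $u$ along a path $\rho$ starts in the initial
state and maintains a partial injective register assignment $r$. Let $(i,x,h,j)$ be
the $p$-th rule. If it is free, it requires $r(x)=u_p$. If it is bound, it empties
the register holding $u_p$, if there is one, and sets $r(*)=u_p$. In either case
$r$ is then replaced by $r\circ h$.
\end{definition}

\begin{lemma}\label{lem:links}
Let $A$ be a B\"uchi RNNA, $w$ an infinite bar string and $u$ an infinite data word.
\begin{enumerate}
\item There is a lossy run on $u$ along $\rho$ iff $\lk(\rho)\seq\lk(u)$.
\item $[w]_\alpha\in L_{\alpha,\omega}(A)$ iff $\lk(\rho)=\lk(w)$ for some
  accepting path $\rho$.
\item $u\in D_\omega(A)$ iff $\lk(\rho)\seq\lk(u)$ for some accepting path $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction on $p$, the following holds after $p$ steps of a lossy run. A
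register labelled with a position $s$ holds $u_s$ if this name has not occurred
since $s$, and is empty otherwise. A register labelled with a name holds that name
if it has not yet occurred, and is empty otherwise. So a free rule is enabled
precisely when the link it creates is a link of $u$.

2. Bar strings are $\alpha$-equivalent iff they have the same links. Indeed,
renaming a binder preserves links. Conversely, rename the binders of a finite
string from right to left, giving the one at position $p$ a fixed new name $c_p$.
The result is determined by the length and the links. The infinite case follows by
taking prefixes.

An ordinary run on $w$ along $\rho$ is also a lossy run on $\ub(w)$. By part~1,
both $\lk(\rho)$ and $\lk(w)$ consist of those links of $\ub(w)$ whose targets are
unbarred in $w$. Moreover every path carries an ordinary run, obtained by taking a
new name at each bound rule. This proves the claim.

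3. Deleting bars only adds links. Conversely, if $\lk(\rho)\seq\lk(u)$, putting
bars on $u$ at the bound rules of $\rho$ gives a string with links $\lk(\rho)$. Now
apply part~2.
\end{proof}

\begin{corollary}\label{cor:regular}
For every finite $S\seq\names$, the language $D_\omega(A)\cap S^\omega$ is
effectively $\omega$-regular.
\end{corollary}
\begin{proof}
Lossy runs on words over $S$ use only finitely many register assignments.
\end{proof}

\section{Upper Bounds for Inclusion}\label{sec:upper}

For B\"uchi RNNAs $A$ and $B$ we keep the notation $M=\max(m_A,m_B)$ and
$\mu=\min(m_A,m_B)$. The number of partial injections between sets of sizes $m_A$
and $m_B$ is
\[
  P(m_A,m_B)=\sum_{j=0}^{\mu}\binom{m_A}{j}\binom{m_B}{j}\,j!
  \;\le\;\min\bigl\{(M+1)^\mu,\;2^{m_B}m_A!\bigr\}.
\]

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item $D_\omega(A)\seq D_\omega(B)$ is decidable in nondeterministic space
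  $P(m_A,m_B)\cdot n^{O(1)}$.
\item $L_{\alpha,\omega}(A)\seq L_{\alpha,\omega}(B)$ is decidable in
  nondeterministic space $\frac{m_B!}{(m_B-\mu)!}\cdot n^{O(1)}$.
\end{enumerate}
In particular, both problems are in PSPACE if either degree is bounded.
\end{theorem}
\begin{proof}
1. We claim that inclusion holds iff for every accepting path $\rho$ of $A$ there
is an accepting path $\tau$ of $B$ with $\lk(\tau)\seq\lk(\rho)$. Sufficiency is
clear from Lemma~\ref{lem:links}. For necessity, follow $\rho$ and read at each
bound rule a new name that neither automaton holds initially. The links of the
resulting data word are those of $\rho$, together with links whose sources are the
new names. The latter cannot be links of a path of $B$.

We build a B\"uchi automaton $B_A$ that reads $\rho$ and guesses $\tau$. Its states
are pairs $(j,f)$ of a location of $B$ and a partial injection $f$ from registers
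of $B$ to registers of $A$. The invariant is that $f(y)=x$ iff $y$ and $x$ have the
same label; this determines the initial state. On input $(i,x,h,i')$ the automaton
guesses a rule $(j,y,g,j')$ of $B$. If $y\neq *$, it requires $f(y)=x$, which says
that the link created by $\tau$ is also created by $\rho$. Let $f'$ arise from $f$
by removing the pair with value $x$, if any, and then adding $y\mapsto x$. The next
state is $(j',h^{-1}\circ f'\circ g)$, which maintains the invariant. A state is
final if its location is.

Thus inclusion holds iff $B_A$ accepts all accepting paths of $A$. The automaton
$B_A$ has $N\le n\cdot P(m_A,m_B)$ states, and its transitions can be tested in
polynomial space. In the complement automaton of~\cite{KV01}, a state consists of a
partial map from these $N$ states to $\{0,\dots,2N\}$ and a subset of them.
Transitions of the complement are verified by examining pairs of states of $B_A$.
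Hence an accepting lasso in the product of the complement with the rule graph of
$A$ can be guessed in space $O(N\log N)+n^{O(1)}$. Finally, nondeterministic space
is closed under complement~\cite{Imm88,Sze88}.

2. Now we need $\lk(\tau)=\lk(\rho)$, so $B_A$ also requires that $x=*$ iff $y=*$.
Call a register of $A$ \emph{live} after step $p$ if its label is the source of a
link of $\rho$ with target beyond $p$. Annotate $\rho$ with the sets $Z_p$ of live
registers. Correctness of the annotation can be checked by a B\"uchi automaton
whose states have polynomial size. It checks
$Z_{p-1}=(h[Z_p]\cup\{x\})\setminus\{*\}$ when the $p$-th rule is $(i,x,h,i')$. It
also follows the registers of the current set $Z_p$ until all have been read, and
then starts again; this must happen infinitely often.

In an infinite run of $B_A$, the image of $f$ contains $Z_p$ after step $p$, because
$\tau$ must create every link of $\rho$. Pairs of $f$ with values outside $Z_p$ are
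never used. So we may restrict $f$ to be a bijection from a set of registers of $B$
onto $Z_p$, which forces $|Z_p|\le\mu$. As $Z_p$ is part of the input, its elements
can be numbered $1,\dots,|Z_p|$. This leaves $n^{O(1)}\cdot m_B!/(m_B-\mu)!$ states,
and we conclude as in part~1. The last claim follows by Savitch's theorem.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

A \emph{profile} is a pair of functions $\kappa(l)\le K(l)$, computable in unary in
time polynomial in~$l$, with $K(l)\ge l$ and $\kappa(l)\to\infty$. Its \emph{width}
is $W=K!/(K-\kappa)!$. The width is space constructible and satisfies
$W=\kappa!\binom K\kappa\ge (K/e)^\kappa$.

\begin{proposition}\label{prop:hard}
Fix a profile and $L\in\NSPACE(W)$. There are polynomial-time reductions from $L$
to non-inclusion which, for all sufficiently large $l$, map inputs of length $l$ to
automata with
\begin{enumerate}[(a)]
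\item $m_A=\kappa(l)+2$ and $m_B=K(l)+2$, for both semantics;
\item $m_A=K(l)+2$ and $m_B=\kappa(l)+2$, for data languages.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a one-tape machine for $L$ that uses $W$ cells and repeats an accepting
configuration forever. The standard encoding of computations~\cite{vEB97} gives a
fixed set of tiles such that $z\in L$ iff a corridor with $W$ columns and
infinitely many rows has a tiling with infinitely many accepting tiles. A tiling
must satisfy horizontal and vertical constraints, constraints at the two borders,
and the constraint that the first row describes the initial configuration on $z$.
We index the columns by the injective maps
$\gamma\colon\{1,\dots,\kappa\}\to\{1,\dots,K\}$ in lexicographic order.

\emph{Encoding.} Two names $0,1$ serve as bits. Both automata hold them permanently
and read them by free rules. A cell is encoded by a \emph{record} of fixed length,
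which consists of $\kappa$ \emph{items} followed by further bits. The $t$-th item is
the binary code of $\gamma(t)$, followed by the name $a_t$ in case~(a) and by the
name $a_{\gamma(t)}$ in case~(b). The further bits give the tile, and flags for
``first row'', ``first column'' and ``accepting tile''.

We require that the records list the cells row by row, with injective addresses and
correct flags, and that all constraints except the vertical ones hold. This can be
checked by one polynomial-size circuit on the first record and one on each pair of
consecutive records. We include the values of all gates in the records. A violation
is then witnessed by at most three bits, at known offsets in one record or two
consecutive ones. We call this a \emph{local error}.

The automaton $A$ holds $a_1,\dots,a_\kappa$ in case~(a) and $a_1,\dots,a_K$ in
case~(b), and has only free rules. It accepts all sequences of records, with
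arbitrary maps $\gamma$ and arbitrary further bits, in which the accepting flag is
set infinitely often.

\emph{The automaton $B$.} We describe its lossy runs. It keeps the offset within
the current record in its location.
\begin{itemize}
\item In case~(a) it has $K$ working registers, which initially hold
  $a_1,\dots,a_\kappa$ and other names. It has only free rules, and skips a name
  $a_t$ by guessing the register that holds it.
\item In case~(b) it has $\kappa$ working registers, which initially hold
  irrelevant names. It skips a name either in the same way or by a bound rule that
  stores nothing.
\end{itemize}
The automaton guesses an error, verifies it, and then skips the rest of the word in
final locations. Local errors are verified by the finite control. For a vertical
error, $B$ picks a record, \emph{stores} its address $\gamma$ and remembers its
tile. It then picks a record in the next row, found by counting first-column flags,
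\emph{compares} its address $\gamma'$ with $\gamma$, and checks that the two tiles
do not match.
\begin{itemize}
\item In case~(a), $B$ stores the $t$-th item by reading $a_t$ from the register
  that holds it and swapping that register with register $\gamma(t)$. It compares
  the $t$-th item by reading register $\gamma'(t)$.
\item In case~(b), $B$ stores the $t$-th item by reading its name into register $t$
  with a bound rule. It compares the $t$-th item by reading register $t$.
\end{itemize}
Both automata can be constructed in polynomial time.

\emph{Correctness.} Words of $A$ with a local error are accepted by $B$. In any
other word of $A$ the addresses are injective. So after storing, register
$\gamma(t)$ holds $a_t$ in case~(a), and register $t$ holds $a_{\gamma(t)}$ in
case~(b). Skipping never puts another name into a register, and can always be done
without emptying one. Hence the comparison can succeed iff $\gamma'=\gamma$. The
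words of $A$ rejected by $B$ are therefore exactly the encodings of tilings with
infinitely many accepting tiles. In case~(a) there are no bound rules, so the two
semantics coincide.
\end{proof}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item Let $0<\eps<1$. Data language inclusion is not decidable in nondeterministic
  space $M^{(1-\eps)\mu}n^{O(1)}$, and bar language inclusion is not decidable in
  nondeterministic space $m_B^{(1-\eps)\mu}n^{O(1)}$. This holds even on the
  instances that Proposition~\ref{prop:hard} provides for any one profile.
\item Both problems are EXPSPACE-complete.
\item Data language inclusion is not decidable in space $f(m_B)\,n^{O(1)}$ for any
  computable $f$. Neither problem is decidable in space $f(m_A)\,n^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Put $s=K^{(1-\eps/2)\kappa}$. Then $s=o(W)$, so by the nondeterministic space
hierarchy theorem there is $L\in\NSPACE(W)\setminus\NSPACE(s)$. The instances for
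$L$ have $M=K+2$, $\mu=\kappa+2$ and $n\le K^{O(1)}$, and in case~(a) also $m_B=M$.
An algorithm as in the statement, together with closure under complement, would
decide $L$ in nondeterministic space $K^{(1-\eps)\kappa+O(1)}=O(s)$.

2. Use Theorem~\ref{thm:upper} and the profile $\kappa(l)=K(l)=l$.

3. Take $K(l)=l$, and let $\kappa$ grow so slowly that $f(\kappa(l)+2)\le l$ for
large $l$. The instances from case~(b), respectively~(a), would be decidable in
polynomial space, contradicting part~1.
\end{proof}

\section{Undecidability over Finitely Supported Words}\label{sec:undec}

We turn to the open problem of~\cite{UHMS21}. Write $A\seq_\fs B$ for
$D_\omega(A)\cap\names^\omega_\fs\seq D_\omega(B)\cap\names^\omega_\fs$.

\begin{theorem}\label{thm:undec}
The problem $A\seq_\fs B$ is $\Pi^0_1$-complete. It is already $\Pi^0_1$-hard to
decide whether $\names^\omega_\fs\seq D_\omega(B)$, where $B$ has degree two, its
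initial state has empty support, and its only final state is a sink.
\end{theorem}
\begin{proof}
Non-inclusion is semidecidable: try all finite sets of names and use
Corollary~\ref{cor:regular}. For hardness, let $\mathcal M$ be a deterministic
two-counter machine. Its transitions carry operations $\inc_j$, $\dec_j$ (enabled if
counter $j$ is positive) and $\zero_j$. Whether $\mathcal M$ halts from empty
counters is $\Sigma^0_1$-complete~\cite{Minsky67}.

\emph{A cyclic machine.} Form $\mathcal M'$ by adding a third counter and inserting
$\inc_3$ after every transition. At the halting state add loops $\dec_1$, $\dec_2$,
$\dec_3$, and a chain $\zero_1,\zero_2,\zero_3$ that leads back to the initial
state. If $\mathcal M$ halts, then $\mathcal M'$ has a periodic run from empty
counters. Conversely, suppose that $\mathcal M'$ has an infinite run with bounded
counters from \emph{some} configuration. This run cannot simulate $\mathcal M$
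forever, because of the third counter, and it cannot decrement forever. So it
passes through the chain of zero tests infinitely often. Between two passes it
contains a halting computation of $\mathcal M$ from empty counters.

\emph{Errors.} Let $\delta_1,\dots,\delta_k$ be the transitions of $\mathcal M'$.
Cut a data word into \emph{frames} of length $k+1$, with offsets $0,\dots,k$. Offset
$0$ is the \emph{head}. A frame has \emph{type} $\delta_i$ if there is a link from
its head to its offset $i$, which is then its \emph{tail}. A frame has at most one
type. An \emph{$\inc_j$-frame} is one whose type has the operation $\inc_j$, and
likewise for the other operations. An \emph{error} is one of the following.
\begin{enumerate}[(E1)]
\item A link from a head to a position beyond its frame.
\item Two consecutive frames with types, where the first type does not end in the
  state in which the second begins.
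\item A link from the tail of an $\inc_j$-frame to a position that is not a head,
  or to the head of a frame that has a type but is not a $\dec_j$-frame.
\item A link from the tail of an $\inc_j$-frame that passes over a whole
  $\zero_j$-frame.
\item A link to the head of a $\dec_j$-frame whose source lies in a frame with a
  type but is not the tail of an $\inc_j$-frame.
\end{enumerate}
Each error is witnessed by at most one link of arbitrary length and by head-to-tail
links of at most two frames. Let $B$ count modulo $k+1$, guess an error, create
exactly the witnessing links, and then enter a final sink with a bound loop. It
needs one register for the long link and one for the head-to-tail links. Where one
link ends and another begins, the name moves between the registers. By
Lemma~\ref{lem:links}, $B$ accepts exactly the words that contain an error. We show
that $\mathcal M$ halts iff some finitely supported word has no error.

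\emph{From runs to words.} Take the periodic run of $\mathcal M'$. Choose distinct
names $e$, $z$ and $c_{j,v}$. Encode a step along $\delta_i$ by the frame
$d\,e^{i-1}\,d\,e^{k-i}$. Here $d=c_{j,v}$ if the step changes counter $j$ from
$v-1$ to $v$ or from $v$ to $v-1$, and $d=z$ for a zero test. The word has finitely
many names, and the types of its frames spell the run. The frames containing
$c_{j,v}$ alternate between $\inc_j$ and $\dec_j$, beginning with $\inc_j$. Counter
$j$ is positive between such an increment and the matching decrement. So there is
no error.

\emph{From words to runs.} Let $u\in\names^\omega_\fs$ have no error. Only finitely
many positions are last occurrences of their names. So from some frame $t_0$ on,
every position is the source of a link. By (E1) all these frames have types, and by
(E2) consecutive types fit together. Only finitely many links have a name, or a
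position before frame $t_0$, as their source. So from some frame $t_1\ge t_0$ on,
every position is the target of a link that starts in frame $t_0$ or later.

Call a link a \emph{$j$-link} if it starts at the tail of an $\inc_j$-frame not
before $t_0$. Define the value of counter $j$ at a frame boundary as the number of
$j$-links that cross it, and consider the frames from $t_1$ on. Each $\inc_j$-frame
starts one $j$-link. By (E3), $j$-links end only at heads of $\dec_j$-frames, and by
(E5) one ends at each such head. By (E3) and (E4), counter $j$ is zero before every
$\zero_j$-frame. We thus have an infinite run of $\mathcal M'$. The links crossing a
boundary carry distinct names, so the counters are bounded. Hence $\mathcal M$
halts.
\end{proof}

\section{Decidability for Degree One}\label{sec:dec}

In this section $A$ is arbitrary and $m_B\le1$. We first describe certificates for
rejection by $B$. We then describe a system that generates words of $A$ together
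with such certificates.

Let $b$ be the name that $B$ holds initially, or an arbitrary name if it holds none.
We give every data word $u$ an extra position $0$ with $u_0=b$, so that a link
$(b,p)$ becomes $(0,p)$. For $B$, only links between positions then matter. A rule
of $B$ \emph{stores} if $h(1)=*$, and it \emph{keeps} if $h(1)=1$.

\subparagraph*{Rankings}
Let $J$ be the set of locations of $B$ and put $H=J\times\{0,1\}$. Define a graph
$\Gamma(u)$ on $\Nat\times H$. The vertex $(p,j,1)$ stands for being in location $j$
after step $p$ with the register labelled $p$. The vertex $(p,j,0)$ makes no claim
about the register. There are two kinds of edges.
\begin{itemize}
\item A \emph{step edge} $(p,j,\beta)\to(p+1,j',\beta')$ for each bound rule from
  $j$ to $j'$. If $\beta'=1$, the rule must store.
\item A \emph{link edge} $(p,j,1)\to(p+d,j',\beta')$ for each link $(p,p+d)$ of $u$
  and each sequence of rules from $j$ to $j'$ that consists of $d-1$ keeping bound
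  rules and then one free rule. If $\beta'=1$, the free rule must keep.
\end{itemize}
An edge is \emph{marked} if one of its rules enters a final location. The
\emph{start vertex} is $(0,j_0,|X_{j_0}|)$, where $j_0$ is the initial location.

As there is at most one register, the links of a path of $B$ overlap at most in
their endpoints, and the rules strictly inside a link are bound and keeping. So a
path whose links belong to $u$ can be cut into edges, and conversely a walk from the
start vertex spells such a path. By Lemma~\ref{lem:links}, $B$ accepts $u$ iff
$\Gamma(u)$ has a walk from the start vertex with infinitely many marked edges.

Let $R_d$ record which pairs of locations are joined by $d$ keeping bound rules,
both with and without entering a final location. The $R_d$ are the powers of $R_1$
in a finite monoid, so we can compute $T\ge1$ with $R_{2T}=R_T$. Put
$\langle d\rangle=d$ for $d\le T$. For $d>T$, let $\langle d\rangle$ be the number in
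$\{T+1,\dots,2T\}$ that is congruent to $d$ modulo $T$. Which marked and unmarked
edges a link of length $d$ contributes depends only on $\langle d\rangle$.

A \emph{rank vector} is a map $g\colon H\to\Rat\cup\{\infty\}$. An edge is
\emph{respected} if its source has rank $\infty$, or if the rank of its source is at
least that of its target, and strictly larger in case the edge is marked. Write
$g\to g'$ if the step edges between two consecutive positions with rank vectors
$g,g'$ are respected. Write $g\to_d g'$ for the same condition on the edges of a
link of length $d$. The constant vector $\infty$ satisfies $\infty\to_d g'$ for all
$d$ and $g'$.

\begin{definition}
A \emph{ranking} of $u$ is a sequence $g_0,g_1,\dots$ with only finitely many
distinct rank vectors such that the start vertex has finite rank, $g_p\to g_{p+1}$
for all $p$, and $g_p\to_d g_{p+d}$ for all links $(p,p+d)$ of $u$.
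\end{definition}

\begin{lemma}\label{lem:rank}
If $u$ has a ranking, then $u\notin D_\omega(B)$. The converse holds if $u$ is
ultimately periodic.
\end{lemma}
\begin{proof}
Along a walk from the start vertex the ranks are finite, never increase, and
decrease at marked edges. They take finitely many values, so only finitely many
edges are marked.

Now let $u$ be ultimately periodic and rejected. Rank each vertex by the supremum of
the numbers of marked edges on finite walks from it. All edges are respected. Beyond
some position, $\Gamma(u)$ is invariant under translation by the period, so the rank
vectors are ultimately periodic. If the start vertex had rank $\infty$, some walk
from it would pass through two translates of a vertex in the periodic part, with a
marked edge between them. Repeating that segment would show that $u$ is accepted.
\end{proof}

\subparagraph*{Programs}
Let $S_0$ consist of $b$ and the names that $A$ holds initially. Let $S_1$ be a set
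of $m_A+T+1$ further names, and put $S=S_0\cup S_1$. We view the elements of $S$ as
\emph{slots}, where slot $a$ initially contains the name $a$. A \emph{program} is an
infinite word over $S\cup\{\nl a:a\in S_1\}$. The letter $a$ outputs the content of
slot $a$. The letter $\nl a$ \emph{evicts} the content of slot $a$, \emph{loads} into
it any name that was in no slot, and outputs that name.

If $u$ is an output of $w$, then $\lk(w)$ consists of the links of $u$ (without the
extra position) whose targets are unbarred in $w$. Call $w$ \emph{good} if
$\lk(\rho)\seq\lk(w)$ for some accepting path $\rho$ of $A$. All outputs of good
programs lie in $D_\omega(A)$. A program $w$ is good iff $A$ has an accepting lossy
run on $\ub(w)$ that uses free rules only at unbarred letters of $w$. So we can
construct a B\"uchi automaton $\mathcal C$ for the good programs.

We now define a graph $\mathcal G$ whose walks run a program and guess a ranking. A
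\emph{token} is a pair $(f,s)$ of a rank vector and a residue modulo $T$. It stands
for a name outside the slots, and describes the last occurrence of that name. A
\emph{state} of $\mathcal G$ consists of
\begin{itemize}
\item a state of $\mathcal C$, the current position modulo $T$, and the current rank
  vector $g$;
\item for each slot $a$, a rank vector $g_a$ and a number $d_a\in\{1,\dots,2T\}$.
\end{itemize}
If the current position is $p$ and the content of slot $a$ last occurred at $s$, then
$g_a$ is meant to be the rank vector at $s$, and $d_a=\langle p+1-s\rangle$. A state
is \emph{initial} if $\mathcal C$ is in an initial state, the position is $0$, $g$
gives the start vertex a finite rank, $(g_b,d_b)=(g,1)$, and $(g_a,d_a)=(\infty,1)$
for $a\ne b$.

An edge of $\mathcal G$ from position $p-1$ to position $p$ follows a transition of
$\mathcal C$ and chooses a new current vector $g'$ with $g\to g'$. It has an
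\emph{effect}, which is a formal sum of tokens.
\begin{itemize}
\item On a letter $a$, it requires $g_a\to_{d_a}g'$. The effect is $0$.
\item On a letter $\nl a$, it chooses a token $(f,s)$ and requires $f\to_d g'$, where
  $T<d\le2T$ and $d\equiv p-s\pmod T$. It \emph{produces} the token
  $(g_a,\,p-d_a\bmod T)$ and \emph{consumes} $(f,s)$. The effect is the former minus
  the latter.
\end{itemize}
In both cases $(g_a,d_a)$ becomes $(g',1)$, and every other $d_{a'}$ becomes
$\langle d_{a'}+1\rangle$. Let $F$ be the set of states that are reachable from an
initial state, regardless of effects, and in which $\mathcal C$ is in a final state.
A \emph{zero cycle} is a nonempty closed walk whose effects sum to $0$.

\begin{proposition}\label{prop:cycle}
$A\not\seq_\fs B$ iff $\mathcal G$ has a zero cycle through a state in $F$.
\end{proposition}
\begin{proof}
($\Rightarrow$) By Corollary~\ref{cor:regular} there is an ultimately periodic
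$u\in D_\omega(A)\setminus D_\omega(B)$. After permuting the names outside $S_0$, we
may assume that no name of $S_1$ occurs in $u$. Fix a ranking of $u$ and an accepting
lossy run of $A$ on $u$.

We write a program with output $u$. If $u_p$ is in slot $a$, write $a$. Otherwise
write $\nl a$ for a slot $a\in S_1$ whose content is neither in a register of $A$ nor
among the preceding $T$ letters. Such a slot exists by the size of $S_1$. Then the
names in the registers of $A$ and the last $T$ letters are always in slots. Hence
free rules occur only at unbarred letters, and the program is good. Moreover, a
loaded name is either new or last occurred more than $T$ positions earlier.

Follow an accepting run of $\mathcal C$ on this program, with the rank vectors of the
ranking. When a new name is loaded, consume $(\infty,0)$. When any other name is
loaded, consume the token produced at its most recent eviction. This is an infinite
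walk in $\mathcal G$ that uses finitely many states and visits $F$ infinitely often.
Consider the multiset of the tokens of those names that have been evicted and are
currently in no slot. It takes finitely many values. Once all names of $u$ have
appeared, it changes exactly by the effects of the edges. So at two of the later
visits to $F$ both the state and the multiset agree. The walk between them is a zero
cycle.

($\Leftarrow$) Walk from an initial state to the zero cycle, and then repeat the
cycle forever. This spells a good program. Call the repetitions \emph{rounds}. Their
length is a positive multiple of $T$. As the total effect is zero, there is a
permutation $\pi$ of the barred steps of the cycle such that step $\pi(i)$ consumes
the token that step $i$ produces.

Execute the program as follows. Before the third round, always load names outside
$S$ that have not been used before. For $k\ge1$, at step $\pi(i)$ of round $k+2$,
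load the name evicted at step $i$ of round $k$. Each eviction is matched with at
most one load, so this name is in no slot at that moment. The output $u$ is finitely
supported and lies in $D_\omega(A)$.

We check that the current vectors $g_p$ along the walk form a ranking of $u$. They
take finitely many values, the start vertex has finite rank, and step edges are
respected. By induction, $g_a$ and $d_a$ have their intended meaning whenever the
content of slot $a$ has occurred. So links with unbarred targets are respected. Let
$(s,p)$ be a link between positions whose target is barred. Its name was evicted two
rounds before $p$, so $p-s>T$. The token produced at that eviction, and consumed at
$p$, is $(g_s,s\bmod T)$. The edge at $p$ therefore ensures
$g_s\to_{\langle p-s\rangle}g_p$. By Lemma~\ref{lem:rank}, $u\notin D_\omega(B)$.
\end{proof}

\subparagraph*{Zero cycles}
Let $G$ be the group of order automorphisms of $\Rat$. An \emph{order-definable set}
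is a finite disjoint union of subsets of powers of $\Rat$, each defined by a Boolean
combination of comparisons between coordinates. Such a set has finitely many
$G$-orbits, which can be listed, and products of such sets are again of this kind. A
map or relation is \emph{equivariant} if it is compatible with the action of $G$.
Equivariant maps and relations are specified on representatives of orbits. We write
$\Int[X]$ and $\Rat[X]$ for the finite formal linear combinations of elements of $X$.

\begin{proposition}\label{prop:zero}
Let the states $Q$, edges $\Delta$ and tokens $\Theta$ of a graph be order-definable
sets, with equivariant maps $\src,\tgt\colon\Delta\to Q$ and
$\eff\colon\Delta\to\Int[\Theta]$. Let $F\seq Q$ be equivariant. It is decidable, in
elementary time, whether there is a zero cycle through a state in $F$.
\end{proposition}

The proof is given in Appendix~\ref{app:zero}. We can now complete the
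classification.

\begin{theorem}\label{thm:dec}
The problem $A\seq_\fs B$ is decidable in elementary time for arbitrary $A$ and
$m_B\le1$. Hence, under bounds $m_A\le i$ and $m_B\le j$ with
$i,j\in\Nat\cup\{\infty\}$, it is decidable iff $j\le1$.
\end{theorem}
\begin{proof}
The graph $\mathcal G$ uses rationals only through comparisons, so it has the form
required in Proposition~\ref{prop:zero}. Its description has elementary size. The set
of initial states is equivariant, so $F$ is equivariant and can be computed by a
search in the finite graph of orbits. Now apply Propositions~\ref{prop:cycle}
and~\ref{prop:zero}. For the second claim use Theorem~\ref{thm:undec}, noting that
$\names^\omega$ is the data language of a one-state automaton of degree zero.
\end{proof}

\section{Conclusions and Future Work}

The nondeterministic space needed for inclusion of B\"uchi RNNAs is governed by the
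number of ways to match the registers of one automaton with those of the other. We
have determined it up to a factor $1+o(1)$ in the exponent. Restricting to finitely
supported words makes inclusion of data languages undecidable, unless the right-hand
automaton has at most one register.

In the latter case we have shown only an elementary upper bound, and the exact
complexity remains open. Our undecidability proof uses an automaton that accepts by
reaching a sink. It would be interesting to find restrictions on the control
structure that restore decidability for larger degrees.

\appendix
\section{Details for Section~\ref{sec:dec}}\label{app:zero}

We prove Proposition~\ref{prop:zero} by expressing zero cycles as nonnegative
solutions of a linear system, and showing that the absence of solutions has a finite
certificate. We use one external fact.

\begin{theorem}[Pestov~\cite{Pestov98}]\label{thm:pestov}
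Give $G$ the topology in which the pointwise stabilizers $G_S$ of finite sets
$S\seq\Rat$ form a neighbourhood basis of the identity. Then every continuous action
of $G$ on a nonempty compact Hausdorff space has a fixed point.
\end{theorem}

Let $\Rat^{(t)}$ be the set of strictly increasing $t$-tuples. Let
$\partial_i\colon\Int[\Rat^{(t)}]\to\Int[\Rat^{(t-1)}]$ be the linear map that deletes
the $i$-th entry. For $h<i$ we have $\partial_h\partial_i=\partial_{i-1}\partial_h$.

\begin{lemma}\label{lem:design}
There are $\nu_t\in\Int[\Rat^{(t)}]$ for $t\ge0$ such that $\nu_0$ is the empty tuple
and $\partial_i\nu_t=\nu_{t-1}$ for $1\le i\le t$. In particular, the coefficients of
each $\nu_t$ sum to $1$.
\end{lemma}
\begin{proof}
Suppose $\nu_0,\dots,\nu_{t-1}$ are given. We start with $z=0$ and correct its faces
for $i=1,\dots,t$ in turn. Assume $\partial_hz=\nu_{t-1}$ for all $h<i$, and put
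$r=\nu_{t-1}-\partial_iz$. For $h<i$,
\[
 \partial_hr=\partial_h\nu_{t-1}-\partial_{i-1}\partial_hz
 =\partial_h\nu_{t-1}-\partial_{i-1}\nu_{t-1}=0 .
\]
Form $s\in\Int[\Rat^{(t)}]$ by adding one entry to every tuple of $r$. If $i<t$,
insert $x_i-\eps$ before the $i$-th entry $x_i$, where the rational $\eps>0$ is smaller
than all distances between distinct numbers occurring in $r$. If $i=t$, append one
fixed number larger than all those in $r$. Then $\partial_is=r$. The insertion commutes
with the deletion of an earlier entry, so $\partial_hs=0$ for $h<i$. Replace $z$ by
$z+s$. After step $t$, put $\nu_t=z$.
\end{proof}

The next lemma is an analogue for $G_S$ of the injectivity of the trivial
representation of the increasing monoid~\cite{GS18}.

\begin{lemma}\label{lem:extend}
Let $X$ be order-definable, $S\seq\Rat$ finite, and $U\seq\Rat[X]$ a $G_S$-invariant
subspace. Every $G_S$-invariant $\Rat$-linear map $\varphi\colon U\to\Real$ has a
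$G_S$-invariant $\Rat$-linear extension to $\Rat[X]$.
\end{lemma}
\begin{proof}
Let $N$ be the space of vectors whose coefficients sum to zero on each $G_S$-orbit
of~$X$. Every linear map that vanishes on $N$ is $G_S$-invariant. It therefore suffices
to show that $\varphi$ vanishes on $U\cap N$, for then we can extend it by zero to
$U+N$, and from there linearly to $\Rat[X]$.

Let $v\in U\cap N$, and let $Z$ be the finite set of rationals outside $S$ that occur
in $v$. For each of the open intervals $I$ into which $S$ cuts $\Rat$, fix an order
isomorphism $\Rat\cong I$. Use it to read $\nu_{|Z\cap I|}$ as an integer combination of
increasing maps $Z\cap I\to I$. Take the product over all $I$, and extend each resulting
map to an element of $G_S$. This gives a finite combination $\sum_\pi c_\pi\pi$ of
elements of $G_S$ with $\sum_\pi c_\pi=1$.

Let $x\in X$ have its entries in $S\cup Z$. It is determined by its $G_S$-orbit and by
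the increasing tuples of its distinct entries in the intervals $I$. By
Lemma~\ref{lem:design}, the combination sends such a tuple of length $t$ to the copy of
$\nu_t$ in $I$, whichever $t$ elements of $Z\cap I$ it consists of. So
$\sum_\pi c_\pi\,\pi x$ depends only on the $G_S$-orbit of $x$. As $v\in N$, we get
$\sum_\pi c_\pi\,\pi v=0$. Hence $\varphi(v)=\sum_\pi c_\pi\varphi(\pi v)=0$.
\end{proof}

We obtain an equivariant form of Gordan's alternative.

\begin{lemma}\label{lem:gordan}
Let $E$ and $X$ be order-definable, and let $e\mapsto v_e$ be an equivariant map
$E\to\Rat[X]$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item Some nontrivial finite combination of the $v_e$ with nonnegative rational
  coefficients is zero.
\item There are an equivariant total preorder $\preceq$ on $E$ and a map
  $\lambda\colon E\times X\to\Real$ that is constant on $G$-orbits, such that
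  \[
    \lambda_e(v_e)>0\qquad\text{and}\qquad\lambda_e(v_f)\ge0
    \qquad\text{for all } e\in E\text{ and } f\preceq e .
  \]
  Here $\lambda_e$ is the linear extension of $\lambda(e,-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (b) holds, take a nontrivial nonnegative combination and a $\preceq$-greatest $e$
with a positive coefficient. Then $\lambda_e$ is positive on the combination, so (a)
fails.

Suppose that (a) fails. The nontrivial nonnegative combinations form a cone that does
not contain $0$. By Zorn's lemma it extends to the positive cone of a total vector space
order on $\Rat[X]$. The positive cones of total orders in which all $v_e$ are positive
thus form a nonempty closed $G$-invariant subset of $\{0,1\}^{\Rat[X]}$. The action of
$G$ on it is continuous, since every vector is fixed by some $G_S$. By
Theorem~\ref{thm:pestov}, one such order $\le$ is $G$-invariant.

Let $U_e$ be the subspace of all $v$ with $-kv_e\le v\le kv_e$ for some $k\in\Nat$. Put
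$f\preceq e$ iff $v_f\in U_e$. This is an equivariant total preorder. Define
\[
  \varphi_e\colon U_e\to\Real,\qquad \varphi_e(v)=\sup\{t\in\Rat: tv_e\le v\}.
\]
This map is linear and monotone, and $\varphi_e(v_e)=1$. Both $U_e$ and $\varphi_e$ are
invariant under the stabilizer of $e$, which is $G_S$ for the set $S$ of entries of $e$.
For one $e$ in each orbit, extend $\varphi_e$ to $\lambda_e$ by Lemma~\ref{lem:extend},
and put $\lambda_{\pi e}=\lambda_e\circ\pi^{-1}$ for $\pi\in G$. This is well defined by
invariance, and it satisfies~(b).
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:zero}}

For $\delta\in\Delta$ put $\partial\delta=\tgt(\delta)-\src(\delta)\in\Int[Q]$. For
$r\in F$ and a positive integer $C$, consider the following system in nonnegative
rational unknowns $x_\delta,y_\delta,z_\delta$, only finitely many of which may be
nonzero:
\begin{align*}
  \sum_\delta x_\delta\,\partial\delta&=0, &
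  \sum_\delta x_\delta\,\eff(\delta)&=0,\\
  \sum_\delta y_\delta\,\partial\delta&=\sum_\delta x_\delta\,(\src(\delta)-r), &
  y_\delta+z_\delta&=Cx_\delta\quad(\delta\in\Delta).
\end{align*}
The flow $y$ is the usual device for expressing connectivity. We claim that there is a
zero cycle through $r$ iff the system has a nonzero solution for some $C$.

Given a zero cycle $\delta_1\cdots\delta_l$ from $r$, let $x$ count its edges. Let $y$
be the sum of the edge counts of the prefixes $\delta_1\cdots\delta_{i-1}$ for
$i=1,\dots,l$. Then $y\le lx$, and we obtain a solution for every $C\ge l$.

Conversely, scale a nonzero solution so that it is integral. By the last equation,
$x\ne0$, and $y$ uses only edges used by $x$. Let $Z$ be the set of states that cannot
be reached from $r$ along edges used by $x$. No edge used by $y$ enters $Z$ from
outside, so the net inflow of $y$ into $Z$ is at most zero. By the third equation this
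inflow equals $\sum_{\src(\delta)\in Z}x_\delta$. So all edges used by $x$ are reachable
from $r$ along such edges. By the first equation the multigraph $x$ is balanced, and
thus has an Euler tour from $r$. By the second equation this tour is a zero cycle. The
claim follows.

Now take the disjoint union of these systems over all $r\in F$. Its unknowns are indexed
by $E=F\times\Delta\times\{1,2,3\}$ and its equations by
$X=F\times(Q+\Theta+Q+\Delta)$. Each column $v_e$ has finitely many nonzero entries,
which are affine in $C$, and $e\mapsto v_e$ is equivariant. A nonzero solution of the
union restricts to a nonzero solution for some $r$. By Lemma~\ref{lem:gordan}, there is a
zero cycle through $F$ iff condition~(b) fails for some positive integer $C$. By the
proof of the claim, it then fails for all sufficiently large integers $C$.

There are finitely many equivariant total preorders on $E$. They can be listed by
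inspecting the orbits of $E^2$ and $E^3$. For each of them, (b) is a finite system of
linear inequalities. It has one unknown for each orbit of $E\times X$ and at most one
inequality for each orbit of $E^2$, and its coefficients are affine in $C$. So (b) is
expressed by a computable existential formula $\Phi(C)$ over the ordered field of reals.
The set defined by $\Phi$ is a finite union of intervals, so the truth value of $\Phi(C)$
is eventually constant. Hence a zero cycle through $F$ exists iff the sentence
\[
  \forall C_0\;\exists C>C_0\;\neg\Phi(C)
\]
holds in the reals. This sentence can be constructed in elementary time, and the theory
of the reals is decidable in elementary time~\cite{BPR06}.\qed

\end{document}
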